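\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{esint}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of M\"uller--Zhang truncation for linear constraints with a potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gallenm\"uller proved the following truncation theorem for homogeneous differential operators $\B$ of order $l\le 2$. If $\B u_j$ approaches a compact, convex set in $L^1$ and $D^lu_j$ stays bounded, then the convergence can be made uniform by changing $u_j$ on sets of vanishing measure. We give a short, self-contained proof, on the whole space and on open sets. The truncation is an explicit telescoping sum of ordinary mollifications, and M\"uller's iterative reduction of the error is not needed. Small changes to the argument remove the restriction on the order and recover M\"uller's theorem for gradients.
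\end{abstract}

\section{Introduction}

A truncation theorem turns an integral bound on derivatives into a pointwise bound, at the price of changing the function on a small set. Building on work of F.-C.~Liu \cite{L77} and of E.~Acerbi and N.~Fusco \cite{AF84}, K.~Zhang \cite{Z92} proved that gradients which approach a ball in $L^1$ can be made uniformly bounded in this way. S.~M\"uller \cite{M99} found the sharp form of this statement: if $K$ is compact and convex and
\[
\int_{\R^d}\dist(Du_j,K)\dx\to0,
\]
then there are functions $w_j$ with $\|\dist(Dw_j,K)\|_{L^\infty}\to0$ and $|\{u_j\ne w_j\}|\to0$. D.~Gallenm\"uller \cite{G21} replaced the gradient by a homogeneous operator $\B$ of order $l\in\{1,2\}$, assuming a uniform bound $|D^lu_j|\le L$. His theorem is used in \cite{GW21} to study measure-valued solutions of the compressible Euler equations. Truncations of Zhang's type for other constraints can be found in \cite{BGS21,S21}.

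The purpose of this paper is to give a simpler proof of Gallenm\"uller's theorem. The original proof follows M\"uller and has three stages. First, the function is regularized on a single ball by a mollifier of variable radius, and the remaining $L^1$-error is estimated by a change of variables. Second, a covering argument taken from \cite{M99} reduces the total error by a fixed factor, while $K$ is slightly enlarged. Third, this reduction is applied infinitely often to its own output, and one controls the accumulated growth of $K$, of $D^lu$ and of the exceptional set. The only other proof we know of is outlined in \cite[Remark 3.4]{G21} and \cite{GW21}. It reduces the problem to $\B=D^l$, where M\"uller's scheme is used again.

We choose the exceptional set once and write down the truncation. Given a small $\delta>0$, let $E$ be the set where the maximal function of $\dist(\B u,K)$ is at most $\delta^{d+1}L$. Let $v_n$ be the mollification of $u$ with radius $\delta r_n$, where $r_n=4^{-n}R$, and let $\zeta_n$ be a cut-off function for the $r_n$-neighborhood of $E$. We set
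\begin{equation}\label{eq:formula}
g=v_0+\sum_{n=0}^\infty\zeta_n\,(v_{n+1}-v_n).
\end{equation}
On $E$ the sum telescopes to $u$. Elsewhere it telescopes to a convex combination of two consecutive mollifications. By Jensen's inequality both satisfy the constraint up to $O(\delta)$. Differentiating the cut-off costs another $O(\delta)$, because it varies on a scale $1/\delta$ times larger than the radius of mollification. At each point at most one cut-off has a nonzero derivative, so these errors do not add up.

The ingredients have a history. Modifying a function where a maximal function is large is the idea of Lipschitz truncation \cite{L77,AF84}. The use of Jensen's inequality, with relative radius $\delta$ and threshold $\delta^{d+1}$, comes from M\"uller's lemma on a single ball \cite[Lemma 5]{M99}. The symmetry of the kernel is also what handles second order in \cite{G21}. Mollification at a scale proportional to the distance from a closed set is classical, see V.~Burenkov \cite{B98}, and it is applied to pointwise convex constraints in \cite{HPR19}. The construction closest to ours is that of D.~Breit, L.~Diening and F.~Gmeineder \cite{BDG19}. To approximate $BV$-functions area-strictly, they mollify on the Whitney cubes of the set where the maximal function of $Du$ is large, at a small fraction of the side length. Our contribution is the observation that such a smoothing gives the sharp constraint in one pass when it is based on a \emph{small} level of the maximal function of $\dist(\B u,K)$. The form \eqref{eq:formula} also avoids Whitney cubes and any gluing argument along $\partial E$.

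Section \ref{sect:results} contains the statements and Section \ref{sect:proofs} the proofs. In Section \ref{sect:extensions}, which is not needed for these proofs, we treat operators of arbitrary order, a case left open in \cite{G21}, and we recover M\"uller's theorem.

\section{Statement of the main results}\label{sect:results}

Throughout, $\B=\sum_{|\alpha|=l}B^\alpha\partial_\alpha$ has constant coefficients $B^\alpha\in\R^{k\times m}$, the set $K\subset\R^k$ is nonempty, compact and convex, and $L>0$. (In \cite{G21} the bound $L$ is written as $M|K|_\infty$, where $|K|_\infty=\max_{A\in K}|A|$.) Until Section \ref{sect:extensions} we assume $l\in\{1,2\}$.

The next two theorems are Theorems 2.1 and 2.2 of \cite{G21}, with a bound on $D^lw_j$ added to the conclusions.

\begin{theo}\label{theo:global}
Suppose that $u_j\in W^{l,\infty}_{\mathrm{loc}}(\R^d,\R^m)$, that $\|D^lu_j\|_{L^\infty}\le L$, and that
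\[
\int_{\R^d}\dist(\B u_j,K)\dx\to0.
\]
Then there are $w_j\in u_j+W^{l,\infty}(\R^d,\R^m)$ with
\begin{equation}\label{eq:conclusion}
\|\dist(\B w_j,K)\|_{L^\infty}\to0,\quad |\{u_j\ne w_j\}|\to0,\quad \limsup_{j\to\infty}\|D^lw_j\|_{L^\infty}\le L.
\end{equation}
\end{theo}

\begin{theo}\label{theo:local}
Let $\Omega\subset\R^d$ be open. Suppose that $u_j\in W^{l,\infty}_{\mathrm{loc}}(\Omega,\R^m)$, that $\|D^lu_j\|_{L^\infty(\Omega)}\le L$, and that
\[
u_j\to u_0\ \text{ in }L^1_{\mathrm{loc}}(\Omega,\R^m),\qquad \dist(\B u_j,K)\to0\ \text{ in }L^1(\Omega).
\]
Then there are $w_j\in W^{l,\infty}_{\mathrm{loc}}(\Omega,\R^m)$ and increasing open sets $U_j\Subset\Omega$ such that $w_j=u_0$ on $\Omega\setminus U_j$ and
\begin{gather*}
\|\dist(\B w_j,K)\|_{L^\infty(\Omega)}\to0,\qquad |\{u_j\ne w_j\}\cap U_j|\to0,\\
\limsup_{j\to\infty}\|D^lw_j\|_{L^\infty(\Omega)}\le L.
\end{gather*}
If $\Omega$ has finite measure, then also $|\{u_j\ne w_j\}|\to0$.
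\end{theo}

\begin{rem}
In \cite[Theorem 2.1]{G21} the conclusion is written as $w_j\in W^{l,\infty}(\R^d,\R^m)$. Theorem \ref{theo:global} gives exactly this when $u_j\in W^{l,\infty}(\R^d,\R^m)$. In general it has to be read as $w_j\in W^{l,\infty}_{\mathrm{loc}}$ with $D^lw_j\in L^\infty$, which Theorem \ref{theo:global} also gives. Indeed, take $d=k=m=1$, $\B u=u^{(l)}$, $K=\{1\}$ and $u_j=x^l/l!$. The hypotheses hold, but no bounded function on $\R$ satisfies $w^{(l)}\ge\frac12$.
\end{rem}

The bound on $D^lw_j$ makes the preservation of integrals and Young measures immediate.

\begin{cor}\label{cor:integrals}
In Theorem \ref{theo:local} let $|\Omega|<\infty$. Then, for every continuous $F\colon\R^k\to\R$,
\[
\int_\Omega|F(\B w_j)-F(\B u_j)|\dx\to0.
\]
In particular, if $(\B u_j)$ generates a Young measure, then $(\B w_j)$ generates the same one.
\end{cor}

\begin{proof}
For large $j$ the integrand is bounded independently of $j$, and it vanishes almost everywhere on $\{u_j=w_j\}$.
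\end{proof}

This contains Corollaries 2.3 and 2.4 of \cite{G21}. For the latter, recall that weak convergence in $W^{l,p}$ implies convergence in $L^1_{\mathrm{loc}}$, and that $\dist(\B u_j,K)\to0$ in $L^1(\Omega)$ when the bounded sequence $(\B u_j)$ generates a Young measure supported in $K$. As in \cite[Corollary 2.5]{G21}, the set $K$ may also vary.

\begin{cor}\label{cor:varying}
Theorem \ref{theo:local} and Corollary \ref{cor:integrals} remain true if $K$ is replaced by nonempty, compact, convex sets $K_x$ such that $x\mapsto K_x$ is uniformly continuous on $\Omega$ in the Hausdorff distance.
\end{cor}

\section{Auxiliary results and proofs}\label{sect:proofs}

Fix an even function $\varphi\in C_c^\infty(B_1(0))$ with $\varphi\ge0$ and $\int\varphi=1$, and put $\varphi_t=t^{-d}\varphi(\cdot/t)$. The constants $C$ and $C_0$ depend only on $d$, $\B$ and $\varphi$. We write $|B_r|$ for the volume of a ball of radius $r$. For open $\Omega\subset\R^d$ let $\Omega_r=\{x:\overline{B_r(x)}\subset\Omega\}$. For Theorem \ref{theo:global} only the case $\Omega=\Omega_r=\R^d$ is needed.

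We begin with standard properties of mollification.

\begin{lem}\label{lem:mollify}
Let $u\in W^{l,\infty}_{\mathrm{loc}}(\Omega,\R^m)$ with $|D^lu|\le L$, and let $0<\delta<1$ and $r>0$. Then $v=\varphi_{\delta r}*u$ satisfies, at every $x\in\Omega_r$,
\begin{gather}
|D^lv|\le L,\qquad \dist(\B v,K)\le C\delta^{-d}\fint_{B_r(x)}\dist(\B u,K)\dy,\label{eq:top}\\
|D^i(v-u)|\le C\delta Lr^{l-i}\qquad(0\le i<l).\label{eq:lower}
\end{gather}
\end{lem}

\begin{proof}
Derivatives commute with convolution, and $|\cdot|$ and $\dist(\cdot,K)$ are convex. So \eqref{eq:top} follows from Jensen's inequality and $\varphi_{\delta r}\le C(\delta r)^{-d}$. For $i=l-1$, estimate \eqref{eq:lower} holds because $D^{l-1}u$ is $L$-Lipschitz on $B_r(x)$. In the remaining case $l=2$, $i=0$, we use that $\varphi$ is even:
\[
|v(x)-u(x)|=\Big|\int\varphi_{\delta r}(y)\big(u(x-y)-u(x)+Du(x)y\big)\dy\Big|\le L(\delta r)^2.\qedhere
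\]
\end{proof}

\begin{prop}\label{prop:truncation}
Let $u\in W^{l,\infty}_{\mathrm{loc}}(\Omega,\R^m)$ with $|D^lu|\le L$. Suppose that $0<\delta<1$ and $R>0$ satisfy
\begin{equation}\label{eq:small}
\int_\Omega\dist(\B u,K)\dx<3^{-d}\delta^{d+1}L\,|B_R|.
\end{equation}
Then there is $g\in W^{l,\infty}_{\mathrm{loc}}(\Omega_R,\R^m)$ such that $|\{g\ne u\}|<|B_R|$ and, almost everywhere in $\Omega_R$,
\begin{gather}
\dist(\B g,K)\le C_0\delta L,\qquad |D^lg|\le(1+C_0\delta)L,\label{eq:goal}\\
|D^i(g-u)|\le C\delta LR^{l-i}\qquad(0\le i<l).\label{eq:close}
\end{gather}
\end{prop}

\begin{proof}
\emph{The good set.} Let $f=\dist(\B u,K)$, extended by zero to $\R^d$. Let $G$ be the union of all open balls on which the mean of $f$ exceeds $\delta^{d+1}L$. A compact subset of $G$ is covered by finitely many of these balls. Selecting them greedily by size, we find disjoint ones whose triples still cover it. This gives the usual weak type estimate
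\[
|G|\le\frac{3^d}{\delta^{d+1}L}\int f\dx<|B_R|.
\]
Put $E=\R^d\setminus G$ and, for $n\ge0$,
\[
r_n=4^{-n}R,\qquad N_n=\{x:\dist(x,E)<r_n\},\qquad v_n=\varphi_{\delta r_n}*u.
\]
Since $G$ contains no ball of radius $R$, we have $N_0=\R^d$. All statements about $v_n$, and about the functions $g_n$ below, refer to points of $\Omega_R$.

If $x\in N_n$, then $B_{r_n}(x)$ meets $E$. Hence the mean of $f$ is at most $\delta^{d+1}L$ on this ball, and at most $4^d\delta^{d+1}L$ on $B_{r_{n+1}}(x)$. By Lemma \ref{lem:mollify} we therefore have, on $N_n$,
\begin{gather}
\dist(\B v,K)\le C\delta L\quad\text{and}\quad|D^lv|\le L\qquad\text{for }v\in\{v_n,v_{n+1}\},\label{eq:A}\\
|D^i(v_{n+1}-v_n)|\le C\delta Lr_n^{l-i}\qquad(0\le i<l).\label{eq:B}
\end{gather}

\emph{The telescoping sum.} Let $\zeta_n$ be the convolution of $\varphi_{r_n/4}$ with the indicator function of $\{\dist(\cdot,E)<r_n/2\}$. Then
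\[
0\le\zeta_n\le1,\quad \zeta_n=1\text{ on }N_{n+1},\quad \supp\zeta_n\subset N_n,\quad |D^i\zeta_n|\le Cr_n^{-i}\quad(i\le l).
\]
The partial sums of \eqref{eq:formula} are the smooth functions
\[
g_0=v_0,\qquad g_{n+1}=g_n+\zeta_n(v_{n+1}-v_n).
\]
Since $\zeta_0,\dots,\zeta_{n-1}$ equal $1$ on $N_n$, we have $g_n=v_n$ there. Thus, on the open set $N_n$, the product rule gives
\[
D^lg_{n+1}=(1-\zeta_n)D^lv_n+\zeta_nD^lv_{n+1}+e_n,
\]
where by \eqref{eq:B}
\[
|e_n|\le C\sum_{i<l}|D^{l-i}\zeta_n|\,|D^i(v_{n+1}-v_n)|\le C\delta L.
\]
Now $\B g_{n+1}$ is a fixed linear function of $D^lg_{n+1}$. So \eqref{eq:A} and convexity show that $g_{n+1}$ satisfies \eqref{eq:goal} on $N_n$, with $C_0$ independent of $n$. Near any point outside $N_n$ we have $g_{n+1}=g_n$. As $g_0$ satisfies \eqref{eq:goal} everywhere by \eqref{eq:A}, so does every $g_n$, with the same constant.

\emph{The limit.} By \eqref{eq:lower}, \eqref{eq:B} and the product rule, for $i<l$,
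\[
|D^i(g_0-u)|\le C\delta LR^{l-i},\qquad |D^i(g_{n+1}-g_n)|\le C\delta Lr_n^{l-i}.
\]
Hence $g_n$ converges uniformly to a function $g$ satisfying \eqref{eq:close}. The bounded sequence $D^lg_n$ then converges weakly* to $D^lg$. Closed convex pointwise constraints are preserved under weak* limits, so $g$ satisfies \eqref{eq:goal}. Finally, $g_n=v_n\to u$ on $E$, so $\{g\ne u\}\subset G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:global}]
Let $\lambda_j=\int\dist(\B u_j,K)\dx$ and $\delta_j=(\lambda_j+1/j)^{1/(2d+2)}$. Then $\delta_j\to0$ and $\lambda_j<\delta_j^{2d+2}$. So for large $j$ condition \eqref{eq:small} holds for $u_j$ with $\delta=R=\delta_j$, and we let $w_j$ be the function given by Proposition \ref{prop:truncation}. For the finitely many other $j$ take $w_j=u_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:local}]
Choose $\delta_j$ in the same way. For large $j$ let $h_j$ be the truncation of $u_j$ on $\Omega_{\delta_j}$ given by Proposition \ref{prop:truncation}. Every compact subset of $\Omega$ lies in $\Omega_{\delta_j}$ for large $j$, and $h_j\to u_0$ in $L^1_{\mathrm{loc}}$ by \eqref{eq:close}. On a ball $B\Subset\Omega$, the bounds on $\|h_j\|_{L^1(B)}$ and $\|D^lh_j\|_{L^\infty(B)}$ imply a bound in $W^{l,\infty}(B)$, as one sees by subtracting a Taylor polynomial of degree $l-1$. By the Arzel\`a--Ascoli theorem,
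\begin{equation}\label{eq:AA}
D^ih_j\to D^iu_0\quad\text{locally uniformly for }i<l.
\end{equation}
Passing to the weak* limit in \eqref{eq:goal} gives $\B u_0\in K$ and $|D^lu_0|\le L$ almost everywhere.

It remains to cut off near the boundary, as in \cite{M99,G21}. Exhaust $\Omega$ by increasing open sets $V_s\Subset\Omega$. Choose $\eta_s\in C_c^\infty(V_s)$ with $0\le\eta_s\le1$ and $|V_s\cap\{\eta_s\ne1\}|<1/s$. For fixed $s$ and large $j$, the function
\[
w_{j,s}=u_0+\eta_s(h_j-u_0)
\]
is defined on $\Omega$ and equals $u_0$ outside $V_s$. By \eqref{eq:AA}, the difference between $D^lw_{j,s}$ and $\eta_sD^lh_j+(1-\eta_s)D^lu_0$ tends to zero uniformly as $j\to\infty$. By convexity and Proposition \ref{prop:truncation}, there are $j_1<j_2<\dots$ such that for $j\ge j_s$
\[
\dist(\B w_{j,s},K)\le\tfrac1s\ \text{ and }\ |D^lw_{j,s}|\le L+\tfrac1s\ \text{ a.e.},\qquad |\{w_{j,s}\ne u_j\}\cap V_s|\le\tfrac2s.
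\]
Set $w_j=w_{j,s}$ and $U_j=V_s$ for $j_s\le j<j_{s+1}$, and set $w_j=u_0$ and $U_j=V_1$ for $j<j_1$. If $|\Omega|<\infty$, then $|\Omega\setminus U_j|\to0$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:varying}]
Let $\omega(r)$ be the supremum of the Hausdorff distance between $K_x$ and $K_y$ over $|x-y|\le r$, and put $f(x)=\dist(\B u(x),K_x)$. In Lemma \ref{lem:mollify}, Jensen's inequality now gives
\[
\dist(\B v(x),K_x)\le(\varphi_{\delta r}*f)(x)+\omega(r).
\]
This adds $\omega(R)$ to the first bounds in \eqref{eq:A} and \eqref{eq:goal}. Convex combinations are taken at a single point $x$, so they are unaffected. The weak* limits are unaffected as well: on each ball the constraints define a closed convex, hence weakly closed, subset of $L^2$. Since $\omega(\delta_j)\to0$, the proofs of Theorem \ref{theo:local} and Corollary \ref{cor:integrals} apply.
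\end{proof}

\section{Two extensions}\label{sect:extensions}

\subsection{Potentials of arbitrary order}

By a theorem of B.~Rai\c{t}\u{a} \cite{R19}, every homogeneous constraint of constant rank has a potential, but its order may exceed two. We used $l\le2$ only to prove \eqref{eq:lower}. For larger $l$ we correct the mollifier with powers of $I-\varphi_r*{}$, a familiar way of raising the order of an approximation. The correction is made at scale $r$ rather than $\delta r$, so that it changes $D^lv$ only by $O(\delta)$.

\begin{theo}
Theorems \ref{theo:global} and \ref{theo:local} and Corollaries \ref{cor:integrals} and \ref{cor:varying} hold for every $l\ge1$.
\end{theo}

\begin{proof}
Let $l\ge3$, take $\varphi$ supported in $B_{1/l}(0)$, and write $P_t\psi=\varphi_t*\psi$. In the setting of Lemma \ref{lem:mollify} define instead
\[
v=u-(I-P_{\delta r})(I-P_r)^{l-1}u.
\]
The value at $x\in\Omega_r$ depends only on $u$ in $B_r(x)$. The operators $P_t$ commute with derivatives and satisfy
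\[
|(I-P_t)\psi|\le t\|D\psi\|_\infty,\qquad |(I-P_t)\psi|\le2\|\psi\|_\infty,\qquad |DP_t\psi|\le Ct^{-1}\|\psi\|_\infty,
\]
with norms taken over the ball of radius $t/l$ about the point in question.

To estimate $D^i(v-u)$ for $i<l$, apply the first inequality to $I-P_{\delta r}$ and to $l-1-i$ of the factors $I-P_r$, and the second to the other $i$ factors. This gives $|D^i(v-u)|\le2^i\delta Lr^{l-i}$, which is \eqref{eq:lower}.

Next, $q=u-(I-P_r)^{l-1}u$ is a fixed linear combination of $P_ru,\dots,P_r^{l-1}u$. So $q$ is smooth, and $|D^{l+1}q|\le CL/r$ by the third inequality. Since $v=P_{\delta r}u+(I-P_{\delta r})q$, the function $v$ is smooth and
\[
|D^lv-\varphi_{\delta r}*D^lu|\le C\delta L.
\]
Hence \eqref{eq:top}, and with it \eqref{eq:A}, holds with $C\delta L$ added to the right-hand sides. This only changes $C_0$ in Proposition \ref{prop:truncation}, and the remaining proofs are the same.
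\end{proof}

\subsection{M\"uller's theorem}

The uniform bound on $D^lu_j$ can be weakened to an integral condition.

\begin{theo}\label{theo:unbounded}
Let $l\in\{1,2\}$ and $u_j\in W^{l,1}_{\mathrm{loc}}(\R^d,\R^m)$, and suppose that
\[
\int_{\R^d}\dist(\B u_j,K)+(|D^lu_j|-L)^+\dx\to0.
\]
Then there are $w_j\in W^{l,\infty}_{\mathrm{loc}}(\R^d,\R^m)$ satisfying \eqref{eq:conclusion}.
\end{theo}

\begin{proof}
Use $f=\dist(\B u,K)+(|D^lu|-L)^+$ in \eqref{eq:small} and in the construction of Proposition \ref{prop:truncation}. Both terms are convex in $D^lu$, so Jensen's inequality gives \eqref{eq:A} with $|D^lv|\le(1+C\delta)L$.

To prove \eqref{eq:B}, let $x\in N_n$ and $t=\delta r_n$. The mean of $|D^lu|$ over $B_t(x)$ is at most $L+\delta^{-d}\delta^{d+1}L\le2L$. By Poincar\'e's inequality there is a polynomial $p$ of degree less than $l$ with $\fint_{B_t(x)}|u-p|\dy\le CLt^l$. Since $\varphi$ is even, convolution with $\varphi_{t/4}-\varphi_t$ annihilates $p$. Therefore, for $i<l$,
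\[
|D^i(v_{n+1}-v_n)(x)|=\big|\big(D^i(\varphi_{t/4}-\varphi_t)*(u-p)\big)(x)\big|\le CLt^{l-i}\le C\delta Lr_n^{l-i}.
\]
As before, \eqref{eq:A} and \eqref{eq:B} imply that $g_n$ converges uniformly to a function $g$ satisfying \eqref{eq:goal}. Since $v_n\to u$ in $L^1_{\mathrm{loc}}$, we have $g=u$ almost everywhere on $E$. Now choose $\delta=R=\delta_j$ as in the proof of Theorem \ref{theo:global}, with $\lambda_j$ the integral in the hypothesis. For the finitely many $j$ where the construction does not apply, take $w_j=0$.
\end{proof}

If $\B=D^l$ and $L\ge|K|_\infty$, then $(|D^lu_j|-L)^+\le\dist(D^lu_j,K)$, so the only hypothesis left is that $\dist(D^lu_j,K)\to0$ in $L^1$. For $l=1$ this is M\"uller's theorem \cite[Theorem 2]{M99}. For $l=2$ it is the whole-space statement indicated in \cite[Remark 3.4]{G21}.

\end{document}
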